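\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\Autx}{{\rm Aut}^*}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}

\begin{document}
\title{On primitive sets of $d^2$ equiangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the symmetries of a set of $d^2$ equiangular lines in $\CC^d$ permute the lines primitively, then $d$ is a prime power and the set is an orbit of a Pauli group. With exactly three exceptions, in dimensions $2$, $3$ and $8$, the group of permutations induced by its unitary symmetries has odd order.
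\end{abstract}

\maketitle

\section{Introduction}

We prove the following theorem about the largest possible sets of complex equiangular lines.

\begin{theorem}\label{Main}
Let $\LL$ be a set of $d^2$ equiangular lines in a unitary space $V$ of dimension $d\ge2$, and suppose that $\Autx\LL$ is primitive on $\LL$. Then $d=p^m$ for a prime $p$, and $\Aut\LL$ has a regular normal subgroup induced by a Pauli group. Moreover, one of the following holds:
\begin{itemize}
\item[\rm(i)] $d=2$ and $\LL$ is the tetrahedral set.
\item[\rm(ii)] $d=3$ and $\LL$ is the Hesse set.
\item[\rm(iii)] $d=8$ and $\LL$ is the Hoggar set.
\item[\rm(iv)] $p$ is odd, $d>3$, and $\Aut\LL$ has odd order.
\end{itemize}
In each of {\rm(i)--(iii)} the set is unique up to equivalence and $\Aut\LL$ is $2$-transitive.
\end{theorem}

Here a line is a $1$-dimensional subspace. Lines are \emph{equiangular} if $|(v,w)|$ has the same value for all unit vectors $v,w$ on two different ones among them. There can be at most $d^2$ such lines \cite{DGS}, and a set of this size is called a \emph{SIC}. The permutations of $\LL$ that come from unitary maps form the group $\Aut\LL$. Admitting antiunitary maps as well gives a group $\Autx\LL$, in which $\Aut\LL$ has index at most $2$. \emph{Equivalence} means unitary equivalence. Pauli groups and the three named sets are described in Section~\ref{Examples}.

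The $2$-transitive sets of equiangular lines were classified by Iverson and Mixon \cite{IM} and by Dempwolff and Kantor \cite{DK}. For SICs this had been done by Zhu \cite{Zh2}, who obtained (i)--(iii). He also showed that a transitive SIC in prime dimension is an orbit of a Pauli group \cite{Zh1}. Godsil and Roy \cite{GR} proved that a Pauli group with $p=2$ produces a SIC only if $d=2$ or $8$. A proof that SICs exist in all dimensions has recently been announced by Radchenko and Wheeler, following their paper \cite{RW} (see \cite{Va}); we do not use it. Which groups can act on a SIC is still poorly understood (cf.\ \cite[Appendix~A]{BM}).

A list of the primitive equiangular sets of arbitrary size is out of reach, since every difference set in a group of prime order yields one. For SICs, Theorem~\ref{Main} replaces $2$-transitivity by primitivity. It shows that exactly three SICs have a primitive group $\Aut\LL$ of even order, and that only the Hoggar set has a non-solvable primitive group. The statement is modelled on Kantor's theorem that a point-primitive finite projective plane is Desarguesian or has a solvable group of very restricted shape \cite{Ka}. Case (iv) does occur (Example~\ref{Zauner}). We do not classify the sets in that case, and we do not know whether $m>1$ is possible there.

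The proof rests on the next result, which holds for every SIC.

\begin{theorem}\label{General}
Let $\LL$ be a SIC in dimension $d\geq 2$.
\begin{itemize}
\item[\rm(a)] A non-identity element of $\Aut\LL$ fixes at most $(\sqrt{d+1}+1)^2$ lines.
\item[\rm(b)] If the stabilizer of a line in $\Aut\LL$ has even order, then $d+1$ is a square.
\item[\rm(c)] No direct product of non-abelian simple groups is a transitive subgroup of $\Aut\LL$.
\end{itemize}
\end{theorem}

Parts (a) and (b) are elementary. They play the role that the theorems of Bruck and Baer on subplanes and involutions play for projective planes. Part (c) depends on the classification of the finite simple groups. Its main step shows that a line stabilizer in a transitive simple group would have order divisible by every prime dividing the order of the group. Such subgroups are known \cite{LPS}, and (a) and (b) eliminate them all.

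Section~\ref{Background} collects the group theory and proves (a) and (b). Section~\ref{Examples} contains the examples, and Section~\ref{Proof} the remaining proofs. There we also obtain the following information on automorphism groups.

\begin{remark}\label{AutGroup}
\begin{enumerate}
\item In cases (i), (ii) and (iii) the group $\Aut\LL$ is $A_4$, $3^2\rtimes\SL(2,3)$ and $2^6\rtimes\PSU(3,3)$, respectively. In case (iv) it is $p^{2m}\rtimes H$ for a subgroup $H$ of odd order in $\Sp(2m,p)$.
\item If $d$ is odd and $d+1$ is not a square, then a transitive group $\Aut\LL$ has odd order, whether or not it is primitive. In particular it is solvable.
\end{enumerate}
\end{remark}

\section{Group theoretic background}\label{Background}

The set of prime divisors of $|X|$ is denoted by $\pi(X)$, and $n_r$ is the largest power of the prime $r$ dividing $n$. Schur multipliers are taken from \cite[Section~6.1]{GLS}. Orders, maximal subgroups and character degrees of individual simple groups and their covers are taken from \cite{AT}. The following is due to Liebeck, Praeger and Saxl \cite[Corollary~5 and Table~10.7]{LPS}; we have added the indices.

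\begin{lemma}\label{AllPrimes}
Let $K$ be a proper subgroup of a non-abelian finite simple group $S$ with $\pi(K)=\pi(S)$. Then one of the following occurs:
\begin{enumerate}
\item $S=A_c$ and $A_k\unlhd K\le S_k\times S_{c-k}$, where $k<c$ and $k$ is at least the largest prime not exceeding $c$.
\item $K\unrhd\Omega^-(2a,q)$ with $a$ even, and $S=\Sp(2a,q)$ with $q$ even or $S=\Omega(2a+1,q)$ with $q$ odd; or $a=2$, $S=\PSp(4,q)$ and $K\unrhd\PSp(2,q^2)$. Here $|S:K|$ is $q^a(q^a-1)$ or $q^a(q^a-1)/2$.
\item $S={\rm P}\Omega^+(2a,q)$ with $a\ge4$ even, and $K\unrhd\Omega(2a-1,q)$. Here $|S:K|=q^{a-1}(q^a-1)/(2,q-1)$.
\item $S$ is $A_6$, $\PSU(4,2)$ or ${\rm P}\Omega^+(8,2)$.
\item $(S,K)$ appears in the following table.
\end{enumerate}
\[
\begin{array}{lll}
S&K&|S:K|\\ \hline
\PSL(6,2)&2^5\rtimes\PSL(5,2),\ \PSL(5,2)&63,\ 2016\\
\PSU(3,3)&\PSL(2,7)&36\\
\PSU(3,5)&A_7&50\\
\PSU(4,3)&\PSL(3,4),\ A_7&162,\ 1296\\
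\PSU(5,2)&\PSL(2,11)&20736\\
\PSU(6,2)&M_{22}&20736\\
\PSp(4,7)&A_7&54880\\
\Sp(4,8)&{\rm Sz}(8)&36288\\
\Sp(6,2)&S_8,\ A_8,\ S_7,\ A_7&36,\ 72,\ 288,\ 576\\
{\rm G}_2(3)&\PSL(2,13)&3888\\
{}^2{\rm F}_4(2)'&\PSL(2,25)&2304\\
M_{11}&\PSL(2,11)&12\\
M_{12}&M_{11},\ \PSL(2,11)&12,\ 144\\
M_{24}&M_{23}&24\\
HS&M_{22}&100\\
McL&M_{22}&2025\\
Co_2&M_{23}&4147200\\
Co_3&M_{23}&48600
\end{array}
\]
\end{lemma}

We also use the solvability of groups of odd order \cite{FT}, and the theorem of Howlett and Isaacs \cite{HI}: a finite group $X$ with an irreducible projective representation of degree $\sqrt{|X|}$ is solvable.

\subsection{Central translates in groups of Lie type}

\begin{lemma}\label{Translate}
Let $X=\mathbf G^F$ be a finite quasisimple group of Lie type, where $\mathbf G$ is simple and simply connected. Let $r$ be a prime dividing $|Z(X)|$. Suppose that each non-central $r$-element $x\in X$ is conjugate to $xz$ for some $1\ne z\in Z(X)$. Then either $X=\SL(2,q)$ and $r=2$, or $X$ is $\SL(3,q)$ or ${\rm SU}(3,q)$ and $r=3$.
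\end{lemma}

\begin{proof}
As $Z(X)\neq1$, the group $X$ is not of Suzuki or Ree type. Let $q$ be its field parameter. Either $r=2$ and $q$ is odd, or $r$ is an odd divisor of $q\pm1$ and $\mathbf G$ has type $A_n$ or $E_6$. Put $e=4$ if $r=2$, and $e=r$ otherwise.

The root groups of the highest root $\alpha$ and of $-\alpha$ generate an $F$-stable subgroup $\SL_2$ whose group of fixed points is $\SL(2,q)$. Choose $x$ of order $e$ in the latter. In $\mathbf G$ it is conjugate to $\alpha^\vee(\omega)$, where $\omega$ has order $e$. Since $\alpha(\alpha^\vee(\omega))=\omega^2\ne1$, it is not central.

Elements of a maximal torus that are conjugate in $\mathbf G$ are conjugate under the Weyl group. So the hypothesis gives a long root $\beta\neq\alpha$ with $\beta^\vee(\omega)=\alpha^\vee(\omega)z$ and $z\in Z(X)\le Z(\mathbf G)$. Consequently
\begin{equation}\label{Pairing}
\langle\gamma,\beta^\vee\rangle\equiv\langle\gamma,\alpha^\vee\rangle\pmod e\qquad\text{for all roots }\gamma.
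\end{equation}
Take $\gamma=\alpha$ and note that $-2\le\langle\alpha,\beta^\vee\rangle\le1$. This leaves two possibilities.

The first is $e=4$ and $\beta=-\alpha$. Then $\langle\gamma,\alpha^\vee\rangle$ is even for all $\gamma$. As $\alpha$ is long, every root other than $\pm\alpha$ is orthogonal to $\alpha$, and the type is $A_1$.

The second is $e=3$ and $\langle\alpha,\beta^\vee\rangle=-1$. Then all roots have the same length and $\alpha+\beta$ is a root. If $\gamma$ is outside the span of $\alpha$ and $\beta$, then $\langle\gamma,\alpha^\vee\rangle$, $\langle\gamma,\beta^\vee\rangle$ and their sum lie in $\{0,\pm1\}$. By \eqref{Pairing} the first two are equal, so both vanish. Hence the type is $A_2$.
\end{proof}

\subsection{Basic properties of SICs}

From now on $\LL$ is a SIC in $V$, and
\[
t=\sqrt{d+1}.
\]
For $\ell\in\LL$ let $v_\ell$ be a unit vector on $\ell$ and $P_\ell$ the orthogonal projection onto $\ell$. It is standard \cite{DGS,Za} that the $P_\ell$ form a basis of ${\rm End}(V)$, and that
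\begin{equation}\label{Tight}
\sum_{\ell\in\LL}P_\ell=dI,\qquad |(v_\ell,v_{\ell'})|=1/t\quad(\ell\ne\ell').
\end{equation}
The next lemma is known as well (cf.\ \cite[Section~6]{Zh2}).

\begin{lemma}\label{Trace}
Let $g$ be a unitary map preserving $\LL$. Then $g$ fixes exactly $|\tr g|^2$ lines, and it fixes all lines only if it is a scalar. The number of orbits on $\LL$ of a group of such maps is the dimension of its centralizer in ${\rm End}(V)$.
\end{lemma}

\begin{proof}
Conjugation by $g$ permutes the basis $P_\ell$ of ${\rm End}(V)$ as $g$ permutes $\LL$, and it has trace $|\tr g|^2$. All three assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{General}(a) and (b)}]
Let $g$ be a non-scalar unitary map preserving $\LL$. Put $c=|\tr g|$, so that $c<d$. By \eqref{Tight},
\begin{equation}\label{Sum}
d\,\tr g=\sum_{\ell\in\LL}(gv_\ell,v_\ell).
\end{equation}
The $c^2$ fixed lines contribute terms of modulus $1$, and all other terms have modulus $1/t$. Hence $dc\le c^2+(d^2-c^2)/t$. Dividing by $d-c$ gives $ct\le d+c$, that is, $c\le d/(t-1)=t+1$. This proves (a).

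For (b), let $g$ induce an involution that fixes a line. After multiplying by a scalar we have $g^2=I$. Then $g$ is hermitian, $\tr g=\pm c$ is an integer, and $c\neq0$. Every term in \eqref{Sum} is now real. So $\pm dc=f+k/t$ with integers $f,k$ and $|f|\le c^2$. As $dc>c^2$ we have $k\ne0$. Thus $t$ is rational, and therefore an integer.
\end{proof}

Since $d=(t-1)(t+1)$, part (a) can be restated as follows:
\begin{equation}\label{Ratio}
\text{a non-identity element fixes a proportion at most }(t-1)^{-2}\text{ of the lines.}
\end{equation}

\begin{remark}
Lemma~\ref{Trace} alone does not rule out simple groups. Let $(h_{ij})$ be a Hadamard matrix of order $12$, with rows $r_i$, and let $e_j$ be the standard basis. The automorphism group $2.M_{12}$ of this matrix permutes the $144$ tensors $h_{ij}\,r_i\otimes e_j$ transitively, and these form a basis of $\CC^{12}\otimes\CC^{12}$. So $|\tr g|^2$ is a transitive permutation character of $M_{12}$. This action is excluded by Theorem~\ref{General}(b).
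\end{remark}

\section{Examples of primitive line sets}\label{Examples}

Let $d=p^m$, and index an orthonormal basis $e_j$ of $V$ by $j\in\FF_p^m$. The \emph{Pauli group} is generated by the scalars of norm $1$ and the maps
\[
X_s\colon e_j\mapsto e_{j+s},\qquad Z_a\colon e_j\mapsto \exp(2\pi i\,a\cdot j/p)\,e_j\qquad(s,a\in\FF_p^m).
\]
Modulo scalars it is elementary abelian of order $p^{2m}$, and commutators define a symplectic form on this quotient. Its normalizer in the unitary group is the \emph{Clifford group}, which induces $\Sp(2m,p)$ on the quotient. Every faithful irreducible projective representation of an elementary abelian group of order $p^{2m}$ has a Pauli group as its image, for a suitable basis \cite[Section~2.2]{Zh2}.

\begin{example}\label{Three}
{\bf for Theorem~\ref{Main}(i)--(iii).}
A SIC in dimension $2$ is a regular tetrahedron on the sphere $\CC{\rm P}^1$, so there is only one. The \emph{Hesse set} is the orbit of $\langle(0,1,-1)\rangle$ under the Pauli group in dimension $3$. The \emph{Hoggar set} \cite{Ho} is an orbit of the Pauli group in dimension $8$. These three sets are $2$-transitive, and every $2$-transitive SIC is equivalent to one of them \cite[Theorem~1]{Zh2}. An involution in a line stabilizer of the Hoggar set fixes $16$ lines, so Theorem~\ref{General}(a) is sharp.
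\end{example}

\begin{example}\label{Zauner}
{\bf for Theorem~\ref{Main}(iv).}
Let $d=p\ge5$ be a prime with $p\equiv2\pmod3$. Suppose that a SIC is an orbit of the Pauli group, and that one of its lines is fixed by a Clifford transformation inducing an element of order $3$ in $\SL(2,p)$. This element is irreducible on $\FF_p^2$, so $\Aut\LL$ is primitive. Zauner's conjecture \cite{Za} asserts that such sets exist for all these primes. Exact examples with $p=5$ and $p=11$ can be found in \cite{SG}.
\end{example}

The first assertion of the next lemma is due to Godsil and Roy \cite{GR}. The vector that appears at the end of the proof was used by Jedwab and Wiebe \cite{JW} to construct the Hoggar set.

\begin{lemma}\label{Two}
Suppose that $\LL$ is an orbit of the Pauli group in dimension $d=2^m$. Then $d=2$ or $d=8$. If $d=8$, then $\LL$ is equivalent to the Hoggar set.
\end{lemma}

\begin{proof}
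For $x=(s,a)\neq0$ let $D_x$ be a hermitian one among $X_sZ_a$ and $iX_sZ_a$. Fix $\ell\in\LL$ and put $v=v_\ell$. Then $(D_xv,v)=\pm1/t$. Choose $B_x=\pm D_x$ with $(B_xv,v)=1/t$, and put $A=\sum_{x\ne0}B_x$. Together with $I$, the $B_x$ form an orthogonal basis of ${\rm End}(V)$. Hence $dP_\ell=I+A/t$, and $P_\ell^2=P_\ell$ becomes
\begin{equation}\label{Quad}
A^2=(d^2-1)I+(d-2)tA.
\end{equation}
The non-zero matrix $A$ has entries in $\mathbb Z[i]$. So either $d=2$ or $t$ is an integer. In the latter case $2^m=(t-1)(t+1)$ gives $d=8$.

Let $d=8$, so that $t=3$. For a totally isotropic $2$-space $\{0,x,y,z\}$ of $\FF_2^6$ write $B_xB_yB_z=\tau I$, where $\tau=\pm1$. Anticommuting pairs cancel in $A^2$. So \eqref{Quad} says that the values of $\tau$ on the $2$-spaces containing a given $z\ne0$ have sum $9$. The sum of all values of $\tau$ is therefore $63\cdot9/3=189$.

Each of these $2$-spaces lies in $3$ of the $135$ totally isotropic $3$-spaces. Hence in one such $3$-space $M$ the seven values of $\tau$ have sum greater than $1$. The signs of the $B_x$, $x\in M$, can be changed so that all seven values become $1$. Thus the set of $2$-spaces in $M$ with $\tau=-1$ is a sum modulo $2$ of pencils of the Fano plane, and so has size $0$, $3$, $4$ or $7$. By the choice of $M$ it is empty. Then $I$ and the $B_x$, $0\neq x\in M$, form a group. After applying a Clifford transformation we may assume that this is the group of all $Z_a$.

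Put $w=\sqrt{12}\,v$. From $(Z_av,v)=1/3$ for $a\ne0$ we get $|w_0|^2=5$ and $|w_j|^2=1$ for $j\neq0$. Fix $s\ne0$, let $J$ be a complement to $\langle s\rangle$ in $\FF_2^3$, and put $f_s(j)=w_j\overline{w_{j+s}}$. The sum $\sum_j(-1)^{a\cdot j}f_s(j)$ has modulus $4$ for every $a$. It equals
\[
2\sum_{j\in J}(-1)^{a\cdot j}\,{\rm Re}\,f_s(j)\quad\text{if }a\cdot s=0,\qquad
2i\sum_{j\in J}(-1)^{a\cdot j}\,{\rm Im}\,f_s(j)\quad\text{if }a\cdot s=1.
\]
So, as functions on $J$, both ${\rm Re}\,f_s$ and ${\rm Im}\,f_s$ have Fourier transforms with values $\pm2$. Such a function either takes the value $\pm2$ at one point and vanishes elsewhere, or takes four values $\pm1$ with product $-1$. In view of the $|w_j|$, one of our two functions is of the first kind and supported at $0$, and the other is of the second kind.

After scaling $w$ we can therefore write $w_j=u_j$ for $j\ne0$ and $w_0=u_0(-1\pm2i)$, where all $u_j$ are fourth roots of unity. For each $s$ the numbers $u_j\overline{u_{j+s}}$ are all real or all imaginary. Hence $j\mapsto u_j^2/u_0^2$ is a character of $\FF_2^3$. Applying a scalar and some of the Clifford transformations ${\rm diag}(i^{j_k})$, $k=1,2,3$, we may assume that all $u_j=\pm1$. Now ${\rm Re}\,f_s$ is of the second kind, which means that $\prod_ju_j=1$. So $u_j=(-1)^{Q(j)}$ for a polynomial $Q$ of degree at most $2$, and ${\rm diag}(u_j)$ is a Clifford transformation. Thus we may take
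\[
w=(-1\pm2i,1,1,1,1,1,1,1).
\]
This leaves at most two sets up to equivalence, and they are complex conjugates. One of them is the Hoggar set. The other is then also $2$-transitive, so it is equivalent to the Hoggar set by Example~\ref{Three}.
\end{proof}

\section{Proof of the theorems and automorphism groups}\label{Proof}

We first prove Theorem~\ref{General}(c). Suppose that $N=S_1\times\dots\times S_k$ is a transitive subgroup of $\Aut\LL$, where the $S_i$ are non-abelian simple groups.

\begin{lemma}\label{Simple}
$k=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Trace}, the group $N$ acts projectively and irreducibly on $V$. The preimages of different $S_i$ in the unitary group commute, because the $S_i$ are perfect. Hence $V=V_1\otimes\dots\otimes V_k$, where $S_i$ acts projectively and irreducibly on $V_i$. Let $d_1=\dim V_1$ be the least of the dimensions.

By Lemma~\ref{Trace} the group $S_1$ has $(d/d_1)^2$ orbits. Its centralizer in $N$ permutes them transitively. So they are isomorphic as $S_1$-sets and have size $d_1^2$. In particular $d_1\ge3$.

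Suppose that $k\ge2$. Then $t\geq\sqrt{d_1^2+1}$. By \eqref{Ratio}, the number of lines in one orbit that are fixed by a non-identity element of $S_1$ is at most
\[
d_1^2\Big/\Big(\sqrt{d_1^2+1}-1\Big)^2<2.
\]
So $S_1$ acts on each orbit regularly or as a Frobenius group. In the first case $|S_1|=d_1^2$, contrary to \cite{HI}. In the second case $S_1$ is not simple.
\end{proof}

Write $S=N$ and let $K$ be the stabilizer of a line, so that $|S:K|=d^2$. Let $\tilde S$ be the derived group of the preimage of $S$ in the unitary group. It is a finite quasisimple group. Its centre $Z$ is a cyclic group of scalars, and $\tilde S/Z=S$. For a prime $r$ write $Z=Z_r\times Z_{r'}$, where $Z_r$ is the Sylow $r$-subgroup.

\begin{lemma}\label{Missing}
Suppose that $r\in\pi(S)\setminus\pi(K)$. Then:
\begin{itemize}
\item[\rm(a)] $|S|_r$ is a square, and $Z_r\ne1$. In particular $r$ divides the order of the Schur multiplier of $S$.
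\item[\rm(b)] Every faithful irreducible character of $\tilde S/Z_{r'}$ has degree divisible by $\sqrt{|S|_r}$.
\item[\rm(c)] Every non-central $r$-element $x\in\tilde S$ is conjugate to $xz$ for some $1\ne z\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|S|_r=d_r^2$. Let $R$ be a Sylow $r$-subgroup of $\tilde S$, let $\chi$ be the character of $V$, and let $\zeta$ be the linear character by which $Z_r$ acts. An element of $R\setminus Z_r$ fixes no line. So $\chi$ vanishes on $R\setminus Z_r$, by Lemma~\ref{Trace}.

Let $\psi$ be an irreducible character of $R$ lying over $\zeta$. Then $(\chi_R,\psi)=d\psi(1)/d_r^2$ is an integer, so $d_r$ divides $\psi(1)$. The squares of the degrees of all such characters have sum $|R:Z_r|=d_r^2$. Hence $\psi$ is unique, $\psi(1)=d_r>1$, and $\psi$ vanishes outside $Z_r$. In particular $\zeta$ is non-trivial, which gives (a).

A faithful irreducible character of $\tilde S/Z_{r'}$ has a Galois conjugate lying over $\zeta$. The restriction of that conjugate to $R$ is a multiple of $\psi$. This gives (b).

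Finally, suppose that $x\in R\setminus Z_r$ violates (c). Then the elements $xz$, $z\in Z_r$, lie in different classes of $R$. Consider the class function with value $\zeta(z)$ on the class of $xz$ and value $0$ elsewhere. It is a linear combination of irreducible characters lying over $\zeta$, hence a multiple of $\psi$. But $\psi(x)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{Primes}
$S\not\simeq A_6$, and $\pi(K)=\pi(S)$.
\end{lemma}

\begin{proof}
If $S\simeq A_6$, then $d\in\{2,3,6\}$ and $|K|=360/d^2$ is even. Theorem~\ref{General}(b) gives $d=3$, but $A_6$ has no subgroup of index $9$.

Now suppose that $r\in\pi(S)\setminus\pi(K)$. We repeatedly use the following consequence of Lemma~\ref{Missing}(a): every prime in $\pi(S)$ that does not divide the order of the Schur multiplier lies in $\pi(K)$.

\medskip
{\sc Case 1: $S$ is of Lie type, with a non-exceptional multiplier.}
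This includes $A_5\simeq\PSL(2,5)$, $\PSL(3,2)\simeq\PSL(2,7)$ and $\PSU(4,2)\simeq\PSp(4,3)$. Let $p$ be the characteristic; then $p\in\pi(K)$. The group $\tilde S$ is a quotient of the simply connected group. So Lemmas~\ref{Missing}(c) and~\ref{Translate} leave two possibilities.

Suppose that $S=\PSL(2,q)$ and $r=2$. Then $|K|$ is odd and divisible by every odd prime in $\pi(S)$. By Dickson's list of subgroups \cite[II.8.27]{Hu}, $K$ lies in a Borel subgroup. Hence $q+1$ is a power of $2$, and $|S|_2=q+1$. This number is a square, say $4^b$. Then $q=(2^b-1)(2^b+1)$ forces $q=3$, which is absurd.

Suppose that $S=\PSL(3,q)$ or $\PSU(3,q)$ and $r=3$. Choose a prime $u>3$ dividing $q^2+q+1$ or $q^2-q+1$, respectively; such a prime exists because these numbers are odd, exceed $3$, and are not divisible by $9$. A Sylow $u$-subgroup $Q$ of $K$ is non-trivial, cyclic and irreducible on the natural module, and $|N_S(Q):C_S(Q)|$ divides $3$. As $3\nmid|K|$, Burnside's transfer theorem gives a normal $u$-complement in $K$. Hence $Q$ normalizes a Sylow $p$-subgroup of $K$. The fixed space of that subgroup is a proper non-zero $Q$-invariant subspace, a contradiction.

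\medskip
{\sc Case 2: $S=A_c$ with $c\ge7$.}
No proper subgroup of $A_7$ has order divisible by $35$. So $c\ge8$ and $r=2$. Then $K$ is solvable, and its order is divisible by all odd primes not exceeding $c$.

If $c\le10$ put $(r_1,r_2)=(5,7)$. If $c\geq11$ choose primes $c/2<r_1<r_2\le c$, which exist by \cite{Ra}. A Hall $\{r_1,r_2\}$-subgroup of $K$ has order $r_1r_2$ or $175$. Since $r_1\nmid r_2-1$, it is abelian. But $r_1+r_2>c$, so $A_c$ has no element of order $r_1r_2$.

\medskip
{\sc Case 3: $S$ is sporadic, or is one of the remaining groups with an exceptional multiplier.}
The latter are $\PSL(3,4)$, $\PSU(4,3)$, $\PSU(6,2)$, $\Sp(6,2)$, $\Omega(7,3)$, ${\rm P}\Omega^+(8,2)$, ${\rm G}_2(3)$, ${\rm G}_2(4)$, ${\rm F}_4(2)$, ${\rm Sz}(8)$ and ${}^2{\rm E}_6(2)$.

Lemma~\ref{Missing}(a) leaves only the groups $\PSL(3,4)$, ${\rm Sz}(8)$, ${\rm G}_2(3)$, $M_{22}$ and $O'N$, together with the pairs $(S,r)$ in the following table.
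\[
\begin{array}{lccl}
S&r&\sqrt{|S|_r}&\text{a faithful degree of }r.S\\ \hline
{\rm P}\Omega^+(8,2)&2&2^6&8\\
{\rm G}_2(4)&2&2^6&12\\
{\rm F}_4(2)&2&2^{12}&52\\
{}^2{\rm E}_6(2)&2&2^{18}&2432\\
M_{12}&2&2^3&10\\
Ru&2&2^7&28\\
\PSU(4,3)&3&3^3&15\text{ for }3_1.S,\ \ 36\text{ for }3_2.S\\
\PSU(6,2)&3&3^3&21\\
McL&3&3^3&126\\
Fi_{24}'&3&3^8&783
\end{array}
\]
In each row the Sylow $r$-subgroup of the multiplier is elementary abelian, so $|Z_r|=r$. The cover $r.S$ is unique up to isomorphism, except for the two covers of $\PSU(4,3)$ shown. Each row therefore contradicts Lemma~\ref{Missing}(b).

For $S=\PSL(3,4)$, ${\rm Sz}(8)$, $M_{22}$ and $O'N$, the order of $K$ is divisible by $5\cdot7$, $5\cdot13$, $7\cdot11$ and $19\cdot31$, respectively. No maximal subgroup has this property. For $S={\rm G}_2(3)$ we have $r=3$, and $7\cdot13$ divides $|K|$. This forces $K\simeq\PSL(2,13)$, whose order is divisible by $3$.
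\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{General}(c)}]
By Lemma~\ref{Primes} the order of $K$ is even. So $t$ is an integer, and
\[
|S:K|=d^2,\qquad d=t^2-1.
\]
We go through the cases of Lemma~\ref{AllPrimes}.

\medskip
(1) Here $c$ is not a prime and $c\ne6$, so $c\ge8$. Also $k\geq(c+1)/2$ by Bertrand's postulate. The proportion of lines fixed by a $3$-cycle equals the proportion of $3$-cycles that lie in $K$. This is at least
\[
\binom k3\Big/\binom c3\ \ge\ \frac{(c+1)(c-3)}{8c(c-2)}\ >\ \frac19 .
\]
By \eqref{Ratio} we get $t\le3$, so $d^2$ is $9$ or $64$. Now $\binom ck$ divides $d^2$. For $c/2<k\le c-2$ the only values of $\binom ck$ not exceeding $64$ are $28$, $36$, $45$, $55$ and $56$. Hence $k=c-1$ and $c=d^2$. If $d=8$, then a $3$-cycle fixes $61$ lines, contrary to Theorem~\ref{General}(a). If $d=3$, then $A_9$ has a faithful projective representation of degree $3$, which is false.

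\medskip
(2) Put $Q=q^{a/2}$. Then $d^2$ is $Q^2(Q^2-1)$ or $Q^2(Q^2-1)/2$. If $Q$ is even, the odd part $Q^2-1\equiv3\pmod4$ is not a square. So $Q$ is odd, and $d=Qy$ with $2y^2=Q^2-1$. The odd prime power $Q$ divides $t-1$ or $t+1$. Hence $d\ge Q(Q-2)$, that is, $y\ge Q-2$. This gives $Q\le5$, and then $Q=3$ and $d=6$. But $7$ is not a square.

\medskip
(3) If $q$ is even, the odd part $q^a-1\equiv3\pmod4$ of the index is not a square. Let $q$ be odd. Since $a-1$ is odd, $q$ must be a square. So $q^a=x^4$ for an odd integer $x>1$, and $(x^2-1)\cdot(x^2+1)/2$ is a square. The two factors are coprime, so $x^2-1$ is a square, which is impossible.

\medskip
(4) The group $A_6$ was excluded in Lemma~\ref{Primes}. If $S=\PSU(4,2)$, then $30$ divides $|K|$, so $d$ divides $12$. Hence $d=3$, but $S$ has no faithful projective representation of this degree. If $S={\rm P}\Omega^+(8,2)$, then $210$ divides $|K|$, so $d$ divides $288$. Hence $d\in\{3,8,24,48,288\}$. Of these numbers only $8$ is the degree of an irreducible projective representation of $S$. However, $S$ has no subgroup of index $64$.

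\medskip
(5) The squares among the indices in the table give $d=6$, $10$, $12$, $24$, $36$, $45$, $48$ or $144$. As $d+1$ is a square, either $S=\Sp(6,2)$ and $d=24$, or $S={}^2{\rm F}_4(2)'$ and $d=48$. Neither group has an irreducible projective representation of the required degree.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Main}}]
Let $N$ be a minimal normal subgroup of $\Autx\LL$. By primitivity $N$ is transitive. The normal subgroup $N\cap\Aut\LL$ has index at most $2$ in $N$, and $|N|\ge4$. So $N\le\Aut\LL$. By Theorem~\ref{General}(c), $N$ is an elementary abelian $p$-group. It is therefore regular, and $d=p^m$. By Lemma~\ref{Trace} it acts irreducibly on $V$, so it is induced by a Pauli group.

If $p=2$, then Lemma~\ref{Two} and Example~\ref{Three} give (i) or (iii).

Let $p$ be odd. If $t$ is an integer, then the factors in $p^m=(t-1)(t+1)$ are coprime, so $d=3$. Hence for $d>3$ a line stabilizer in $\Aut\LL$ has odd order, by Theorem~\ref{General}(b). Its index $d^2$ is odd too, and (iv) holds.

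Finally let $d=3$. A line stabilizer in $\Autx\LL$ acts faithfully on $N$ as an irreducible subgroup of ${\rm GL}(2,3)$. It therefore contains an element $h$ of order $4$, and such an element has determinant $1$. An antiunitary map inverts the commutators in the Pauli group, and so has determinant $-1$ on $N$. Thus $h$ is induced by a Clifford transformation. The only SIC in dimension $3$ with a line fixed by such a transformation of order $4$ is the Hesse set \cite[proof of Theorem~2]{Zh2}. This is (ii).
\end{proof}

Primitivity was used only to obtain a transitive minimal normal subgroup of $\Autx\LL$. So Theorem~\ref{Main} holds under this weaker hypothesis, and in particular for quasiprimitive groups.

\subsection{Automorphism groups}

\begin{proof}[Proof of Remark~{\rm\ref{AutGroup}}]
The groups in cases (i)--(iii) are given in \cite[Section~3]{Zh2}. In case (iv), a line stabilizer $H$ is a complement to the regular normal subgroup $N$. It acts faithfully on $N$ and preserves the commutator form, so $H\le\Sp(2m,p)$.

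For the second assertion, a line stabilizer has odd order by Theorem~\ref{General}(b), and it has odd index $d^2$. Solvability follows from \cite{FT}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} I. Bengtsson and G. McConnell: How Stark units enter SIC overlaps. arXiv:2606.23535 (2026).

\bibitem{AT} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson: Atlas of finite groups. Clarendon Press, Oxford 1985.

\bibitem{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel: Bounds for systems of lines, and Jacobi polynomials. Philips Res. Rep. 30 (1975), 91--105.

\bibitem{DK} U. Dempwolff and W. M. Kantor: On 2-transitive sets of equiangular lines. arXiv:2204.00724 (2022).

\bibitem{FT} W. Feit and J. G. Thompson: Solvability of groups of odd order. Pacific J. Math. 13 (1963), 775--1029.

\bibitem{GR} C. Godsil and A. Roy: Equiangular lines, mutually unbiased bases, and spin models. European J. Combin. 30 (2009), 246--262.

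\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon: The classification of the finite simple groups, Number 3. Amer. Math. Soc., Providence 1998.

\bibitem{Ho} S. G. Hoggar: 64 lines from a quaternionic polytope. Geom. Dedicata 69 (1998), 287--289.

\bibitem{HI} R. B. Howlett and I. M. Isaacs: On groups of central type. Math. Z. 179 (1982), 555--569.

\bibitem{Hu} B. Huppert: Endliche Gruppen I. Springer, Berlin 1967.

\bibitem{IM} J. W. Iverson and D. G. Mixon: Doubly transitive lines II: Almost simple symmetries. arXiv:1905.06859 (2019).

\bibitem{JW} J. Jedwab and A. Wiebe: A simple construction of complex equiangular lines, pp.~159--169 in: Algebraic design theory and Hadamard matrices. Springer, Cham 2015.

\bibitem{Ka} W. M. Kantor: Primitive permutation groups of odd degree, and an application to finite projective planes. J. Algebra 106 (1987), 15--45.

\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl: Transitive subgroups of primitive permutation groups. J. Algebra 234 (2000), 291--361.

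\bibitem{RW} D. Radchenko and C. Wheeler: Real quadratic fields and finite quantum dilogarithms I. arXiv:2609.21892 (2026).

\bibitem{Ra} S. Ramanujan: A proof of Bertrand's postulate. J. Indian Math. Soc. 11 (1919), 181--182.

\bibitem{SG} A. J. Scott and M. Grassl: Symmetric informationally complete positive-operator-valued measures: a new computer study. J. Math. Phys. 51 (2010), 042203.

\bibitem{Va} B. Varadarajan: Exact Weyl--Heisenberg SICs from ghost-guided algebraic reconstruction. arXiv:2612.04533 (2026).

\bibitem{Za} G. Zauner: Quantendesigns. Grundz\"uge einer nichtkommutativen Designtheorie. Thesis, Universit\"at Wien 1999.

\bibitem{Zh1} H. Zhu: SIC POVMs and Clifford groups in prime dimensions. J. Phys. A 43 (2010), 305305.

\bibitem{Zh2} H. Zhu: Super-symmetric informationally complete measurements. Ann. Physics 362 (2015), 311--326; arXiv:1412.1099.

\end{thebibliography}
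\end{document}
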